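\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\newtheorem{df}{\textbf{Definition}}
\newtheorem{prop}{\textbf{Proposition}}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vv}{\tilde{v}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
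\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\rec}{rec}

\title{{\bf{Local-global compatibility for $U(2)$ without deformation rings}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Chojecki and Sorensen that the $p$-adic local Langlands correspondence for $\GL_2(\Q_p)$ occurs in the completed cohomology $\hat{H}^0$ of a definite unitary group in two variables, at each point of the eigenvariety which is residually absolutely irreducible above $p$. Modulo $p^n$, a $p$-adic eigenform is a finite sum of classical forms. Colmez's functor turns this congruence into a Cayley-Hamilton identity, and the identity determines the representation which the eigenform generates. The argument uses no deformation ring, no big Hecke algebra and no projective envelope. It also shows that the whole eigenspace is a finite direct sum of copies of the expected representation.
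\footnote{{\it{AMS Mathematics Classification}}: 11F33, 11F80.}
\end{abstract}

\section{Introduction}

The $p$-adic local Langlands correspondence attaches a unitary Banach representation $B(r)$ of $\GL_2(\Q_p)$ to a two-dimensional $p$-adic representation $r$ of $\Gamma_{\Q_p}=\Gal(\bar{\Q}_p/\Q_p)$. Many of its arithmetic applications depend on finding $B(r)$ in a space of $p$-adic automorphic forms, when $r$ is of global origin. Emerton did this for modular curves \cite{Em3}. Chojecki and Sorensen \cite{CS1} carried his method over to definite unitary groups in two variables, and deduced a classicality theorem in the direction of the Fontaine-Mazur conjecture. The purpose of this note is to give a simpler proof of their main result.

\medskip

\noindent The earlier proofs known to us all go through a universal object. In \cite{CS1} and its sequel \cite{CS2}, this is a family of $\GL_2(\Q_p)$-representations over the big Hecke algebra, obtained from Kisin's comparison of deformation rings \cite{Ki}. A module of homomorphisms from the family to $\hat{H}^0$ is shown to be cofinitely generated, and Nakayama's lemma spreads its non-vanishing from the crystalline points to all points. For definite quaternion algebras, Pan \cite[Section 3]{Pan} and Pa\v{s}k\={u}nas \cite[Section 5]{Pa2} use projective envelopes instead, and rely on the description of their endomorphism rings by deformation theory in \cite{Pa1}. A third route is Taylor-Wiles patching \cite{CEG}.

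\medskip

\noindent We work with one eigenform $f$ and one power $p^n$ at a time. The form $f$ is congruent modulo $p^n$ to a finite sum of classical forms. The representation $M$ generated by $f$ modulo $p^n$ is therefore a subquotient of a lattice in a finite sum $\bigoplus B(r_i)$, with each $r_i$ classical. Colmez's functor $\VV$ is exact, so $\VV(M)$ inherits the Cayley-Hamilton identity of the $r_i$, with a Hecke operator in the role of the trace. On $M$ that operator is a scalar, namely the trace of the Galois representation of $f$. This is enough to identify $M$. In comparison with \cite{CS1}:

\begin{itemize}
\item We never put the correspondence in a family. The universal modular deformation and the local deformation rings are not needed, and neither is the structure theory of \cite{Pa1} which later replaced them.

\item There is no Zariski density and no support argument. A point of the eigenvariety comes with an eigenform, and we start from that form.

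\item The density of classical forms comes from averaging polynomials over a finite group. It requires no Iwasawa algebras, and no assumption that the level is small.

\item Our classical forms are tamely ramified principal series at $p$. Hence Frobenius is automatically semisimple, and classical local-global compatibility at $p$ is needed only up to semisimplification.
\end{itemize}

\noindent We keep the setting of \cite{CS1}. Let $\K/F$ be a CM extension, and let $p>3$ be a prime which splits completely in $\K$. Let $U=U(D,\star)_{/F}$ be the unitary group of a quaternion $\K$-algebra with an involution of the second kind, and put $G=\Res_{F/\Q}U$. Suppose that $G(\R)$ is compact and that $D$ is split above $p$. A choice of a place $\vv$ of $\K$ over each place $v|p$ of $F$ gives
$$
G(\Q_p)=\prod_{v|p}\GG_v, \qquad \GG_v=\GL_2(\K_{\vv})=\GL_2(\Q_p).
$$
Let $E\subset\bar{\Q}_p$ be a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\varpi$ and residue field $k$. Fix any tame level $K^p=\prod_{v\nmid p}K_v$. Completed cohomology is the space of continuous functions
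$$
H=\hat{H}^0(K^p)_E=C(Y,E), \qquad Y=G(\Q)\backslash G(\A_f)/K^p.
$$
Its unit ball $H^{\circ}=C(Y,\OO)$ carries commuting actions of $G(\Q_p)$ and of the Hecke $\OO$-algebra $\HH$ at the places $v\nmid p$ where $K_v$ is hyperspecial. We write $H[\lambda]$ for the eigenspace of an eigensystem $\lambda$ of $\HH$. A continuous two-dimensional representation $\rho$ of $\Gamma_{\K}$ is {\it{associated}} with $\lambda$ if it is unramified almost everywhere, and
$$
\tr\rho(\Frob_w)=\lambda(T_w)
$$
for almost all places $w$ of $\K$ which are split over $F$. Here $T_w$ is the usual Hecke operator. The restriction of $\rho$ to a decomposition group at $w$ is denoted by $\rho_w$.

\medskip

\noindent Let $X$ be the eigenvariety of tame level $K^p$. A point $x\in X(E)$ gives an eigensystem $\lambda_x$, with kernel $\p_x$, and an associated semisimple representation $\rho_x$. The following is Theorem 1 of \cite{CS1}.

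\begin{thm}\label{main}
Let $x\in X(E)$. Suppose that $\rho_x$ is defined over $E$, and that $\bar{\rho}_{x,w}$ is absolutely irreducible for every $w|p$. Then there exists a nonzero continuous $G(\Q_p)$-equivariant map
$$
\hat{\otimes}_{v|p}B(\rho_{x,\vv})\longrightarrow \hat{H}^0(K^p)_E[\p_x].
$$
\end{thm}

\noindent Our argument proves a more precise statement, in which the eigenvariety does not appear.

\begin{thm}\label{iso}
Let $\rho:\Gamma_{\K}\rightarrow\GL_2(\OO)$ be associated with an eigensystem $\lambda:\HH\rightarrow\OO$. Suppose that $\bar{\rho}_{\vv}$ is absolutely irreducible for every $v|p$. Then, for some integer $m\geq 0$, there is an isomorphism of Banach representations of $G(\Q_p)$,
$$
H[\lambda]\simeq\big(\hat{\otimes}_{v|p}B(\rho_{\vv})\big)^{\oplus m}.
$$
\end{thm}

\noindent Descriptions of this kind also come out of the methods mentioned above; our contribution is the proof. We quote three substantial results, each of which is also an input to \cite{CS1}. They are the existence of Galois representations for classical forms (Theorem \ref{gal}), the properties of $\VV$ by which $B(r)$ is defined (Theorem \ref{colmez}), and the theorem of Berger and Breuil (Theorem \ref{bb}). The construction of $B(r)$ for general $r$ does involve $p$-adic families, but it is presupposed by the statement of Theorem \ref{main}. We do not treat residually reducible $\rho_{\vv}$, for which we refer to \cite{Em3} and \cite{Pan}.

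\medskip

\noindent {\it{Acknowledgments}}. The closest antecedent of our argument is the work of Pa\v{s}k\={u}nas and Tung \cite{PT}, building on \cite{CDP}. In a purely local setting, they use density and the Berger-Breuil theorem to prove a Cayley-Hamilton identity on the image of a projective envelope under Colmez's functor. That such an identity forces a Galois module to be isotypic is due to Boston, Lenstra and Ribet \cite{BLR}, and Lemma \ref{blr} is their argument carried out over $\OO$. Reducing to the Berger-Breuil theorem through the density of polynomials is Emerton's idea \cite{Em3}, and variants with a smooth type occur in \cite{CDP} and \cite{EP}. Treating the places above $p$ one after another follows \cite[Section 4.8]{CS1}.

\section{Automorphic Galois representations}

We first fix conventions. Frobenius elements are geometric, and correspond to uniformizers under class field theory. The cyclotomic character $\epsilon$ has Hodge-Tate weight $+1$, and $\rec$ is the classical local Langlands correspondence. We identify $\C$ with $\bar{\Q}_p$.

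\medskip

\noindent Let $\pi$ be an automorphic representation of $G(\A)$ with $\pi_f^{K^p}\neq 0$. The algebra $\HH$ acts on $\pi_f^{K^p}$ by an eigensystem $\lambda_{\pi}$. As $G(\R)$ is compact, $\pi_{\infty}$ is the restriction of an algebraic representation $\xi_{\pi}$ of $G(\C)=G(\bar{\Q}_p)$. On $G(\Q_p)$ it takes the form
$$
\xi_{\pi}=\otimes_{v|p}\xi_{\pi,v}, \qquad \xi_{\pi,v}=\Sym^{b_v-a_v}\otimes{\det}^{a_v}, \qquad a_v\leq b_v.
$$

\begin{thm}\label{gal}
There is a semisimple $\rho_{\pi}:\Gamma_{\K}\rightarrow\GL_2(\bar{\Q}_p)$ associated with $\lambda_{\pi}$. For each $v|p$, the representation $\rho_{\pi,\vv}$ is potentially semistable with Hodge-Tate weights $a_v-1<b_v$, and
$$
\WD(\rho_{\pi,\vv})^{ss}\simeq\rec(\pi_v\otimes|\det|^{-1/2})^{ss}.
$$
\end{thm}

\noindent {\it{Proof}}. Take the base change of $\pi$ to $\GL(2)_{/\K}$, see \cite{Rog}. If it is cuspidal, apply \cite[Theorem 1.1]{BLGGT}. If not, apply class field theory. $\square$

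\medskip

\noindent We only need one kind of local component. Let $I_v\subset\GL_2(\Z_p)$ be the group of matrices which are upper triangular modulo $p$. Let $\chi_v:I_v\rightarrow\Z_p^{\times}$ send a matrix to the Teichm\"uller representative of its upper left entry. Put $I=\prod_{v|p}I_v$ and $\chi=\otimes_{v|p}\chi_v$.

\medskip

\noindent Suppose $\pi_p|_I$ contains $\chi$. By the theory of types \cite{Hen}, each $\pi_v$ is then an irreducible principal series, induced from two characters of which exactly one is ramified. Thus inertia acts on $\WD(\rho_{\pi,\vv})$ by two distinct characters. Both eigenlines are stable under the Weil group and under the nilpotent monodromy operator, which must therefore vanish. We conclude:
\begin{equation}\label{wd}
\WD(\rho_{\pi,\vv})\simeq\rec(\pi_v\otimes|\det|^{-1/2})\ \text{ is a sum of two distinct characters.}
\end{equation}

\section{Theorem 2 $\Rightarrow$ Theorem 1}

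All we need from the eigenvariety is that its points come from eigenforms. The various constructions of $X$ agree, as recalled in the introduction of \cite{CS1}, and we use Emerton's. There a point of $X$ is a system of eigenvalues, for $\HH$ and the diagonal torus, which occurs in the Jacquet module of the locally analytic vectors $H^{an}$ \cite[Proposition 2.3.3]{Em1}. An eigenspace of the torus in this Jacquet module is, Hecke-equivariantly, a subspace of $H^{an}$ \cite[Proposition 3.2.12]{Em2}. Hence $H[\lambda_x]\neq 0$ for $x\in X(E)$.

\medskip

\noindent Since $\HH$ preserves $H^{\circ}$, it follows that $\lambda_x$ takes values in $\OO$. Choose a stable lattice in $\rho_x$ and apply Theorem \ref{iso}. We must have $m\geq 1$, and the inclusion of one summand in $H[\lambda_x]\subset H[\p_x]$ is the map of Theorem \ref{main}. $\square$

\medskip

\noindent {\it{Remark}}. The intermediate Theorem 8 of \cite{CS1} concerns arbitrary primes of the localized big Hecke algebra, at which no eigenform is given in advance. We neither use nor reprove it. The application to classicality in \cite[Section 3]{CS1} needs only Theorem \ref{main}, and is unchanged.

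\section{Proof of Theorem 2}

The first three subsections are local. In them we write $\GG=\GL_2(\Q_p)$ and $\Gamma=\Gamma_{\Q_p}$, and we identify continuous $\OO^{\times}$-valued characters of $\Gamma$ and of $\Q_p^{\times}$. Tensor products of $\OO$-modules are over $\OO$, and a hat denotes $p$-adic completion.

\subsection{Colmez's functor}

For a continuous character $\zeta:\Q_p^{\times}\rightarrow\OO^{\times}$, let $\Mod_{\zeta}$ be the category of smooth, finite length representations of $\GG$ on torsion $\OO$-modules, with central character $\zeta$. We normalize the correspondence as in \cite{Em3} and \cite[Section 4.7]{CS1}, so that $B(r)$ is Colmez's $\Pi(r\otimes\epsilon)$.

\begin{thm}\label{colmez}
For each $\zeta$ there is an exact, covariant, $\OO$-linear functor $\VV$ from $\Mod_{\zeta}$ to continuous representations of $\Gamma$ on $\OO$-modules of finite length. It commutes with twisting by characters and with finite extensions of $E$. Let $r:\Gamma\rightarrow\GL_2(\OO)$ be continuous with $\bar{r}$ absolutely irreducible, and take $\zeta=\epsilon\det r$.
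\begin{itemize}
\item[(a)] There is an absolutely irreducible $k$-representation $\bar{\pi}\in\Mod_{\zeta}$, depending only on $\bar{r}$, with $\VV(\bar{\pi})\simeq\bar{r}$.
\item[(b)] If a self-extension of $\bar{\pi}$ in $\Mod_{\zeta}$ is killed by $\varpi$, and splits after applying $\VV$, then it splits.
\item[(c)] $B(r)$ has central character $\zeta$. It has a $\GG$-stable unit ball $\Theta(r)$ such that $\Theta(r)/\varpi\simeq\bar{\pi}$, and $\VV(\Theta(r)/p^n)\simeq r/p^n$ compatibly in $n$.
\end{itemize}
\end{thm}

\noindent {\it{Proof}}. The functor is constructed in \cite[Chapter IV]{Col}, and (a) and (b) are proved in Chapter VII there. They are collected in \cite[Theorem 2.1.1]{Ki}. Part (c) is the defining property of $B(r)$; compare \cite[Definition 3.3.15]{Em3}. $\square$

\begin{thm}\label{bb}
Let $r$ be as above, and potentially semistable with Hodge-Tate weights $a-1<b$. Suppose that $\WD(r)\simeq\rec(\sigma\otimes|\det|^{-1/2})$ is a sum of two distinct $E$-valued characters, with $\sigma$ an irreducible principal series. Then $B(r)$ is the universal unitary completion of $(\Sym^{b-a}\otimes{\det}^a)\otimes\sigma$. That is, every $\GG$-equivariant linear map from the latter to a unitary Banach representation extends continuously to $B(r)$.
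\end{thm}

\noindent {\it{Proof}}. This is the main result of \cite{BB}. For the agreement with Colmez's construction, see \cite[Section II.3]{Col} or the survey \cite{Ber}. $\square$

\medskip

\noindent Until the end of Section 4.3 we fix $r$, $\zeta$ and $\bar{\pi}$ as in Theorem \ref{colmez}, and put $\Theta=\Theta(r)$. Let $\CC\subset\Mod_{\zeta}$ be the full subcategory of objects whose Jordan-H\"older factors are all isomorphic to $\bar{\pi}$. The next lemma is a standard d\'evissage.

\begin{lem}\label{ff}
The functor $\VV$ is fully faithful on $\CC$.
\end{lem}

\noindent {\it{Proof}}. It is exact and kills no nonzero object of $\CC$, so it is faithful. In particular $\End(\bar{\pi})=\End(\bar{r})=k$. If $M\in\CC$ is a self-extension of $\bar{\pi}$ and $\VV(M)$ splits, then $\varpi$ kills $\VV(M)$. By faithfulness it kills $M$, and $M$ splits by Theorem \ref{colmez}(b). Thus the assertion
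\begin{center}
$\VV$ is bijective on $\Hom(M,M')$ and injective on $\Ext^1_{\CC}(M,M')$
\end{center}
holds for $M=M'=\bar{\pi}$. It passes to extensions in either variable, by the four and five lemmas applied to the six-term exact sequences of $\Hom$ and $\Ext^1$. $\square$

\subsection{Representations of type $r$}

\begin{df}
An $\OO[\GG]$-module $M$ is \underline{of type $r$} if it belongs to $\CC$ and, for every $g\in\Gamma$, the following identity of operators holds on $\VV(M)$:
\begin{equation}\label{ch}
g+\det r(g)\,g^{-1}=\tr r(g).
\end{equation}
\end{df}

\noindent By exactness of $\VV$, this property passes to finite direct sums and to subquotients. It may also be checked after a finite extension $\OO\subset\OO'$. Indeed, as $\OO[\GG]$-modules, $M\otimes\OO'$ and $\bar{\pi}\otimes_k k'$ are finite sums of copies of $M$ and of $\bar{\pi}$, and $\VV$ commutes with the extension.

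\begin{lem}\label{blr}
The map $r:\OO[\Gamma]\rightarrow M_2(\OO)$ is onto, and its kernel annihilates every $\OO[\Gamma]$-module $W$ on which \eqref{ch} holds.
\end{lem}

\noindent {\it{Proof}}. The map is onto modulo $\varpi$ by Burnside's theorem, so it is onto. Let $*$ be the $\OO$-linear anti-automorphism of $\OO[\Gamma]$ with $g^*=\det r(g)\,g^{-1}$, and let $\equiv$ denote congruence modulo the annihilator of $W$. By linearity, $a+a^*\equiv\tr r(a)$ for all $a\in\OO[\Gamma]$.

\medskip

\noindent Suppose $r(a)=0$. For every $b$ we have $ab\equiv-(ab)^*=-b^*a^*\equiv b^*a$. Using this three times gives
$$
abc\equiv b^*ac\equiv b^*c^*a=(cb)^*a\equiv acb.
$$
Hence $au\equiv 0$ for $u=bc-cb$. Choose $b$ and $c$ lifting $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, so that $r(u)=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. Then $u^*\equiv-u$, and $2u^2\equiv u^2+(u^2)^*\equiv 2$. As $p$ is odd, $a\equiv au^2\equiv 0$. $\square$

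\medskip

\noindent Together, the two lemmas give a way of recognizing multiples of $\Theta$.

\begin{prop}\label{recog}
Let $Z$ be an $\OO[\GG]$-module which is $\OO$-torsion-free and $p$-adically complete. Suppose that, for every $n$, every cyclic $\OO[\GG]$-submodule of $Z/p^n$ is of type $r$. Then $Z'=\Hom_{\OO[\GG]}(\Theta,Z)$ is torsion-free and complete, and evaluation gives an isomorphism
$$
\Theta\,\hat{\otimes}\,Z'\overset{\sim}{\longrightarrow}Z.
$$
\end{prop}

\noindent {\it{Proof}}. First let $M$ be of type $r$. It is killed by a power of $p$, so Theorem \ref{colmez}(c) and Lemmas \ref{ff} and \ref{blr} give
$$
\Hom_{\OO[\GG]}(\Theta,M)=\Hom_{\OO[\Gamma]}(r,\VV(M))=\Hom_{M_2(\OO)}(\OO^2,\VV(M)).
$$
By the Morita equivalence between $\OO$ and $M_2(\OO)$, this is an exact functor of $M$, and the evaluation map
\begin{equation}\label{ev}
\Theta\otimes\Hom_{\OO[\GG]}(\Theta,M)\longrightarrow M
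\end{equation}
is a morphism in $\CC$ which $\VV$ turns into an isomorphism. So \eqref{ev} is an isomorphism.

\medskip

\noindent Now put $Z'_n=\Hom_{\OO[\GG]}(\Theta,Z/p^n)$. Every finitely generated submodule $M\subset Z/p^n$ is of type $r$, being a quotient of a finite sum of cyclic ones. Every element of $Z'_n$ has finitely generated image, because $\Theta/p^n$ has finite length. Taking the union of \eqref{ev} over all such $M$, we get
$$
\Theta\otimes Z'_n\overset{\sim}{\longrightarrow}Z/p^n.
$$
Each such $M$ is the image of a finitely generated submodule of $Z/p^{n+1}$. By the exactness above, $Z'_{n+1}\rightarrow Z'_n$ is therefore onto. Hence $Z'=\varprojlim Z'_n$ maps onto $Z'_n$, and the kernel is $p^nZ'$ since $Z$ is torsion-free. Thus $Z'/p^n=Z'_n$, and we conclude by taking the limit over $n$. $\square$

\subsection{Passing the identity through a congruence}

Let $r_0=r$, and let $r_1,\ldots,r_s:\Gamma\rightarrow\GL_2(\OO)$ be continuous. Suppose $A\subset\OO^{s+1}$ is a {\it{local}} $\OO$-subalgebra containing
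$$
t(g)=(\tr r_0(g),\ldots,\tr r_s(g))
$$
for every $g\in\Gamma$. Since $A$ is local, the coordinates of any $a=(a_0,\ldots,a_s)\in A$ are congruent modulo $\varpi$. By the Brauer-Nesbitt theorem, $\bar{r}_i\simeq\bar{r}$ for all $i$. We may therefore form the $A[\GG]$-module
$$
P=\Theta(r_1)\oplus\cdots\oplus\Theta(r_s),
$$
where $a$ acts on the $i$-th summand by $a_i$. The following is the main step of the proof.

\begin{prop}\label{cong}
Let $M$ be an $A[\GG]$-subquotient of $P/p^N$, for some $N$. If each $a\in A$ acts on $M$ as the scalar $a_0$, then $M$ is of type $r$.
\end{prop}

\noindent {\it{Proof}}. Suppose first that $\det r_i=\det r$ for all $i$. Then $P/p^N$ lies in $\CC$, and so does $M$. By the Cayley-Hamilton theorem,
$$
g+\det r(g)\,g^{-1}=t(g)\qquad\text{on}\qquad\VV(P/p^N)=\bigoplus_{i=1}^s r_i/p^N.
$$
Since $\VV$ is exact and $\OO$-linear, $\VV(M)$ is an $A[\Gamma]$-subquotient of this module, on which $t(g)$ acts as the scalar $\tr r(g)$. This is \eqref{ch}.

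\medskip

\noindent The general case reduces to this one by a twist. The character
$$
\delta(g)=(\det r_i(g))_i=\tfrac{1}{2}\big(t(g)^2-t(g^2)\big)
$$
takes values in $A^{\times}$, and $\delta^{-1}\det r$ takes values in the pro-$p$ group $1+\m_A$. As $p$ is odd, the latter character has a unique continuous square root $\eta=(\eta_i)_i:\Gamma\rightarrow 1+\m_A$, and $\eta_0=1$. Twist the action of $\GG$ on $P$ by $\eta\circ\det$. This changes neither the set of $A[\GG]$-submodules nor the action on $M$. It replaces $r_i$ by $r_i\otimes\eta_i$, which has determinant $\det r$, and it replaces $t(g)$ by $\eta(g)t(g)$, which is still in $A$. $\square$

\subsection{Density of classical forms}

We return to the global setting. The locally algebraic vectors of $H$ are the classical automorphic forms. More precisely, there is an isomorphism, equivariant for $\HH$ and $G(\Q_p)$,
\begin{equation}\label{alg}
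H^{alg}\otimes_E\bar{\Q}_p\simeq\bigoplus_{\pi}\big(\xi_{\pi}\otimes\pi_p\otimes(\pi_f^p)^{K^p}\big)^{\oplus m(\pi)},
\end{equation}
where $\pi$ runs over the automorphic representations of $G(\A)$, with multiplicities $m(\pi)$. This is the usual dictionary for groups compact at infinity, obtained by moving the weight from $\infty$ to $p$; see \cite[Corollary 2.2.25 and Section 3.2]{Em1}.

\medskip

\noindent Recall $I$ and $\chi$ from Section 2. Let $H_{\chi}\subset H^{alg}$ be the sum of all $I$-subrepresentations of $H$ of the form $\xi\otimes\chi$, with $\xi$ irreducible algebraic. A nonzero $I$-map $\xi\otimes\chi\rightarrow\xi_{\pi}\otimes\pi_p$ forces $\xi=\xi_{\pi}$ and $\chi\subset\pi_p|_I$, as one sees from the action of the Lie algebra. So only those $\pi$ for which $\pi_p$ contains $\chi$ contribute to $H_{\chi}$.

\begin{lem}\label{dense}
$H_{\chi}$ is dense in $H$.
\end{lem}

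\noindent {\it{Proof}}. Let $\PP\subset C(I,E)$ consist of the products of $\chi$ with polynomials in the matrix entries. The group $I$ is open and closed in $\prod_{v|p}M_2(\Z_p)$, so polynomials are dense in $C(I,E)$ by Mahler's theorem. Multiplication by $\chi$ is a bijective isometry, so $\PP$ is dense too. Moreover, $\PP$ is stable under translation on both sides, and under right translation it is a sum of representations $\xi\otimes\chi$.

\medskip

\noindent The space $Y$ is a finite disjoint union of open $I$-orbits $\Delta\backslash I$. Each stabilizer $\Delta$ is finite, because $G(\Q)$ is discrete in $G(\A_f)$. Averaging over $\Delta$ is a continuous projection of $C(I,E)$ onto $C(\Delta\backslash I,E)$ which preserves $\PP$. Hence $\PP^{\Delta}$ is dense in $C(\Delta\backslash I,E)$. Extended by zero to $Y$, it lies in $H_{\chi}$. $\square$

\subsection{Eigenforms modulo $p^n$}

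Let $\lambda$ and $\rho$ be as in Theorem \ref{iso}, and put $L=H^{\circ}\cap H[\lambda]$. This module is torsion-free and $p$-adically complete, and $L/p^n$ embeds in $H^{\circ}/p^n$.

\begin{prop}\label{eigen}
Let $v|p$, $f\in L$ and $n\geq 1$. Then the $\OO[\GG_v]$-submodule $M\subset L/p^n$ generated by $f$ is of type $\rho_{\vv}$.
\end{prop}

\noindent {\it{Proof}}. By Lemma \ref{dense} there is an $f'\in H_{\chi}$ with $f-f'\in p^nH^{\circ}$. As a representation of $\GG_v$, the $\pi$-summand of \eqref{alg} is a sum of copies of $\xi_{\pi,v}\otimes\pi_v$. We can therefore write
$$
f'=\sum_{i=1}^s\phi_i(u_i),\qquad\phi_i:\xi_{\pi_i,v}\otimes\pi_{i,v}\longrightarrow H[\lambda_i],
$$
where the $\phi_i$ are nonzero and $\GG_v$-equivariant, $\lambda_i=\lambda_{\pi_i}$, and each $\pi_{i,p}$ contains $\chi$. Repetitions among the $\pi_i$ are allowed. Here we have enlarged $E$, which is harmless by the remark after Definition 1. A finite extension suffices, since the source of each $\phi_i$ is defined over one and is finitely generated under $\GG_v$. The $\lambda_i$ then take values in $\OO$. We may also assume that each $\rho_i=\rho_{\pi_i}$ takes values in $\GL_2(\OO)$, and that the characters in \eqref{wd} are $E$-valued. Put $\lambda_0=\lambda$ and $\rho_0=\rho$.

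\medskip

\noindent Let $A$ be the image of $(\lambda_0,\ldots,\lambda_s):\HH\rightarrow\OO^{s+1}$. It is a finite $\OO$-algebra, hence a product of local rings. Choose $h\in\HH$ lifting the idempotent of the local factor through which $\lambda_0$ factors. Then $hf=f$, so $f-hf'\in p^nH^{\circ}$. Replacing $f'$ by $hf'$ deletes the terms belonging to the other factors, and keeps the rest. Thus we may assume that $A$ is local.

\medskip

\noindent The places of $\K$ which are split over $F$ have density one, and $A$ is closed in $\OO^{s+1}$. By Chebotarev's theorem,
$$
(\tr\rho_0(g),\ldots,\tr\rho_s(g))\in A\qquad\text{for all $g\in\Gamma_{\K}$.}
$$
We are thus in the situation of Section 4.3, with $r_i=\rho_{i,\vv}$. In particular, each $\bar{r}_i$ is absolutely irreducible.

\medskip

\noindent By \eqref{wd} and Theorem \ref{bb}, each $\phi_i$ extends to a continuous map $B(r_i)\rightarrow H[\lambda_i]$. Rescale $\phi_i$ and $u_i$ so that $u_i\in\Theta(r_i)$. The sum of the $\phi_i$ is an $\HH[\GG_v]$-linear map
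$$
\Phi:P=\bigoplus_{i=1}^s\Theta(r_i)\longrightarrow H,
$$
where $\HH$ acts on $P$ through $A$. Its image is bounded and contains $f'$. Choose $N$ with $\Phi(p^NP)\subset p^nH^{\circ}$. Then $\Phi$ induces an $\HH[\GG_v]$-linear map
$$
P/p^NP\ \supset\ \Phi^{-1}(H^{\circ})/p^NP\ \longrightarrow\ H^{\circ}/p^nH^{\circ}.
$$
The image of this map contains the class of $f'$, which is the class of $f$, and so it contains $M$. As $\HH$ acts on $M$ by $\lambda_0$, we see that $M$ is an $A[\GG_v]$-subquotient of $P/p^N$ on which each $a\in A$ acts as $a_0$. Proposition \ref{cong} now applies. $\square$

\subsection{End of the proof}

Let $v_1,\ldots,v_d$ be the places of $F$ above $p$, and put $\Theta_j=\Theta(\rho_{\vv_j})$. We show by induction on $j$ that there is a $G(\Q_p)$-equivariant isomorphism
$$
L\simeq\Theta_1\hat{\otimes}\cdots\hat{\otimes}\,\Theta_j\,\hat{\otimes}\,Z_j,
$$
where $Z_j$ is a torsion-free, complete $\OO$-module with an action of $\prod_{i>j}\GG_{v_i}$. For $j=0$ take $Z_0=L$.

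\medskip

\noindent Suppose this holds for some $j<d$. The module $(\Theta_1\otimes\cdots\otimes\Theta_j)/p^n$ is free and nonzero over $\OO/p^n$. Hence $Z_j/p^n$ embeds in $L/p^n$ as a representation of $\GG_{v_{j+1}}$. By Proposition \ref{eigen}, its cyclic submodules are of type $\rho_{\vv_{j+1}}$. Proposition \ref{recog} gives
$$
Z_j\simeq\Theta_{j+1}\hat{\otimes}\,Z_{j+1},\qquad Z_{j+1}=\Hom_{\OO[\GG_{v_{j+1}}]}(\Theta_{j+1},Z_j).
$$
This isomorphism is an evaluation map, so it is also equivariant for the remaining groups. The induction is complete.

\medskip

\noindent It remains to see that $Z_d$ has finite rank. Choose a nonzero vector of $(\Theta_1\otimes\cdots\otimes\Theta_d)/\varpi$, and a compact open subgroup $K_p\subset G(\Q_p)$ which fixes it. Tensoring with this vector embeds $Z_d/\varpi$ in the space of $k$-valued functions on the finite set $Y/K_p$. Thus $Z_d\simeq\OO^m$ for some $m\geq 0$, and inverting $p$ gives
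$$
H[\lambda]\simeq\big(\hat{\otimes}_{v|p}B(\rho_{\vv})\big)^{\oplus m}.
$$
This proves Theorem \ref{iso}, and with it Theorem \ref{main}. $\square$

\end{document}
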